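\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref,geometry}
\title[Fluctuations of diffusions with a tame invariant density]{Gaussian and
stable fluctuations of ergodic diffusions with a tame invariant density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\al}{\alpha}\newcommand{\ep}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}\newcommand{\pd}{\partial}\newcommand{\om}{\omega}
\newcommand{\dR}{\mathbb{R}}\newcommand{\dS}{\mathbb{S}}\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}\newcommand{\dL}{\mathbb{L}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}\newcommand{\Law}{\mathrm{Law}}
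\newcommand{\re}{\operatorname{Re}}\newcommand{\jx}{\langle x\rangle}

\begin{document}

\begin{abstract}
We determine when the central limit theorem holds for a Langevin diffusion on
$\dR^d$ whose invariant density is tame, that is, definable in
$\dR_{\mathrm{an},\exp}$. This covers every density written with algebraic
operations, exponentials and logarithms. No Lyapunov function, convexity or
symmetry is assumed. For a non degenerate observable growing like $|x|^k$, the
fluctuations are Gaussian if and only if the tail index $a$ of the invariant
measure is at least $2k+2$. The rate is the usual one if and only if the moment
of order $2k+2$ is finite. Below the threshold, the limit points are L\'evy
processes of index $(a+2)/(k+2)$. For a class of observables which contains the
occupation times of bounded sets, the limit is an explicit stable process.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

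\section{Introduction}

Let $\mu(dx)=p(x)\,dx$ be a probability measure on $\dR^d$ with a positive $C^2$
density, and consider the diffusion
\begin{equation}\label{eq:sde}
dX_t=\na\log p(X_t)\,dt+\sqrt2\,dB_t .
\end{equation}
It is reversible and ergodic for $\mu$. Hence, for a centered $f\in\dL^1(\mu)$,
the additive functional
\[
S_t:=\int_0^t\!f(X_s)\,ds
\]
is $o(t)$ almost surely. The \emph{central limit theorem} is the assertion that,
for some deterministic $s_t$,
\begin{equation}\label{eq:CLT}\tag{CLT}
S_t/s_t\ \overset{\text{law}}{\underset{t\to\infty}{\longrightarrow}}\ \mathcal N(0,1).
\end{equation}
Its \emph{functional} form is
\begin{equation}\label{eq:FCLT}\tag{FCLT}
(S_{\tau t}/s_t)_{\tau\ge0}\
\overset{\text{law}}{\underset{t\to\infty}{\longrightarrow}}\ (B_\tau)_{\tau\ge0}.
\end{equation}
Processes always converge in the sense of finite dimensional laws.

Cattiaux, Chafa\"i and Guillin \cite{CCG} looked for conditions ensuring
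\eqref{eq:FCLT} that can be checked on the generator. They studied a one
dimensional example where $s_t\gg\sqrt t$, pointed out that their general
criterion for this anomalous regime is not tractable, and suggested that stable
limits should be within reach. The difficulty is that the tail of $\mu$ says
nothing, in general, about the bottlenecks of the dynamics. One usually rules them
out with a Lyapunov function, which must be found case by case.

In this work we show that this step is unnecessary as soon as $p$ is \emph{tame}
(Definition \ref{df:tame}), for instance when $p$ is given by a finite formula made
of algebraic operations, $\exp$ and $\log$. Such a measure can be very anisotropic,
with its tail carried by thin curved valleys of various dimensions. Let
\[
a:=\sup\Big\{s\ge0:\int\!|x|^s\,d\mu<\infty\Big\}
\]
be its tail index. Let $f$ be a centered observable of order $k\in[0,a)$, which
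means that $f$ behaves like $|x|^kh(x/|x|)$ in the tail of $\mu$, with a non zero
profile $h$ (Definition \ref{df:obs}). Our main result is the following trichotomy,
valid in every dimension and for every initial law.
\begin{enumerate}
\item If $\int|x|^{2k+2}d\mu<\infty$, then \eqref{eq:FCLT} holds with $s_t=c\sqrt t$
(Theorem \ref{th:usual}).
\item If this moment is infinite and $a=2k+2$, then \eqref{eq:FCLT} holds with
$s_t^2/t$ slowly varying and tending to infinity (Theorem \ref{th:anomalous}).
\item If $a<2k+2$, then \eqref{eq:CLT} fails for every normalization. At the
correct scale, all limit points are L\'evy processes whose exponent is comparable
to $|\xi|^\al$, where $\al=(a+2)/(k+2)$ (Theorem \ref{th:fail}).
\end{enumerate}
The order of $s_t$ is always read from the law of $|x|$. When the profile takes
finitely many values on the directions charged by the tail, we prove convergence to
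an $\al$-stable process and compute it, in (2) as well as in (3) (Theorem
\ref{th:stable}). For every tame density this applies to the occupation times of
bounded sets and to the powers of $|x|$. For a general profile, we do not prove that
the limit point in (3) is unique.

The basic result for reversible processes is due to Kipnis and Varadhan \cite{KV}.
Sufficient conditions of Lyapunov type are found in \cite{GM,PV,CCG}, and lower
bounds and necessary conditions of the same type in \cite{BM,BMR}. Stable limits
were obtained under a spectral gap or a regeneration structure in \cite{JKO,MMM},
and for diffusions on the line in \cite{Be}. For \eqref{eq:sde} with $f(x)=x$, the
question is the diffusion limit of a kinetic Fokker--Planck equation. It is treated
in \cite{LP} on the line, and in \cite{CNP,FT,BoM,De} in higher dimension for
densities comparable to a power of $|x|$. In that setting \cite{FT,BoM,De} obtain a
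stable limit although the profile is not constant, so that these results are not
contained in ours.

Our proofs rest on two properties of tame measures. The first is an asymptotic form
of Euler's identity for homogeneous functions. The second is a Hardy inequality,
known for convex measures \cite{BL,CGGR}. The closest geometric results that we know
concern bounded subanalytic sets and measures \cite{VV,Va} and integrals of
subanalytic functions \cite{CM}. They do not cover densities such as $e^{-U}$ with
$U$ a polynomial. We borrow the idea of asymptotic integration from Rosenlicht
\cite{Ro}, and the use of an auxiliary test function from the moment method of
Mellet \cite{Me}.

\textbf{Outline.} Section \ref{se:frame} fixes the notation. Section \ref{se:tame}
describes tame measures at infinity. Section \ref{se:res} reduces limit theorems to
the study of a resolvent. Gaussian limits are obtained in Section \ref{se:gauss},
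and non Gaussian ones in Section \ref{se:stable}. Section \ref{se:ex} gives examples
and an open problem. Until then we assume that $X_0\sim\mu$. This restriction is
removed in Section \ref{se:out}.

\section{The framework}\label{se:frame}

We write $\mu(\phi)=\int\phi\,d\mu$ and $\jx=(1+|x|^2)^{1/2}$. The generator of
\eqref{eq:sde} is $L=\Delta+\na\log p\cdot\na$. For complex functions we set
\[
\cE(u,\phi):=\int\!\na u\cdot\na\phi\,d\mu,\qquad \cE(u):=\int\!|\na u|^2\,d\mu ,
\]
with no conjugation in the first formula. The domain of this Dirichlet form is the
Sobolev space $H^1(\mu)$, in which $C_c^\infty$ is dense. Since $\mu$ is finite and
$L$ is elliptic, the process does not explode, and the law of $X_t$ converges to
$\mu$ in total variation for every initial law. We denote by $[\phi]$ the
$\mu$-average of $\phi$ on the unit ball.

Let $\dS$ be the unit sphere. In polar coordinates $x=r\om$ we write
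\[
\mu(dx)=m(r)\,dr\,\sigma_r(d\om),\qquad
\|\phi\|_r^2:=\int_\dS|\phi(r\om)|^2\,\sigma_r(d\om),
\]
where each $\sigma_r$ is a probability measure. The constant $C$ may change from line
to line, and $\asymp$ means that a ratio is bounded above and below. We refer to
\cite{BGT} for regular variation.

\begin{definition}[Tame measures]\label{df:tame}
The \emph{definable} sets form the smallest family of subsets of the spaces $\dR^n$
which is stable under Boolean operations, products and projections, and which contains
the semialgebraic sets, the graph of $\exp$, and the graphs over $[-1,1]^n$ of the
functions analytic near this cube. A map is definable if its graph is. We say that
$\mu$ is \emph{tame} if $p$ is definable.
\end{definition}

From now on $\mu$ is tame. The above structure, $\dR_{\mathrm{an},\exp}$, is
o-minimal \cite{DM,DMM}. We use the following standard facts \cite{vdD}.
\begin{itemize}
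\item Compositions, inverses, limits and derivatives of definable maps are definable.
\item A definable function on an interval is $C^1$ and monotone on each of the
intervals left after removing finitely many points. In a definable family, the number
of these points is bounded, and so is the cardinality of the discrete members of a
definable family of sets.
\item Given finitely many definable sets and functions on $\dR^j\times\dR$, there is a
finite partition into $C^1$ \emph{cells}, compatible with the sets, on which the
functions are $C^1$. Each cell is either a graph over a cell $A$ of $\dR^j$, or a
\emph{band} $\{(z,y):z\in A,\ y_-(z)<y<y_+(z)\}$, where $y_\pm$ may be infinite.
\end{itemize}

\section{Tame measures at infinity}\label{se:tame}

\subsection{Approximate primitives}

Integrals of definable functions need not be definable. The next lemma is a
substitute. Its proof is the only place where we use model theory.

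\begin{lemma}[Approximate primitives]\label{le:prim}
Let $\varrho:\dR^j\times\dR\to[0,\infty)$ be definable and let $0<\ep<1$. Then
$\{\varrho>0\}$ is a finite disjoint union of graphs and bands, and on each band there
is a definable $C^1$ function $G$ with
$(1-\ep)\varrho\le\pd_yG\le\varrho$.
\end{lemma}

\begin{proof}
It suffices to find a constant $C$ and finitely many definable $G$ such that, at each
point of $\{\varrho>0\}$, one of them satisfies $\varrho/C\le\pd_yG\le C\varrho$. One
then multiplies them by finitely many constants and takes a cell decomposition.

Suppose that this is impossible. By the compactness theorem, an elementary extension of
$\dR_{\mathrm{an},\exp}$ contains a point $(z,y)$ with $\varrho(z,y)>0$ at which these
inequalities fail for all definable $G$ and all real $C$. Let $K\subset K'$ be the
fields of values of definable functions at $z$ and at $(z,y)$ respectively. We have
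$y\notin K$, for if $y=\eta(z)$ then $G(z,y)=\varrho(z,\eta(z))\,y$ would do. By
o-minimality, every definable property of $(z,y)$ therefore holds on $\{z\}\times I$,
for an open interval $I\ni y$ with endpoints in $K\cup\{\pm\infty\}$. In particular
$\pd:=\varrho^{-1}\pd_y$ is a well defined derivation of $K'$, which vanishes on $K$.

In this proof, $g\preceq g'$ means that $|g|\le n|g'|$ for some integer $n$. We write
$g'\prec g$ for its negation, and $g\asymp g'$ if $g\preceq g'\preceq g$. Our
assumption is that
\begin{equation}\label{eq:noprim}
\pd g\not\asymp1\quad\text{for all }g\in K'.
\end{equation}
Call $g\ne0$ \emph{free} if $g\not\asymp c$ for all $c\in K$. By \eqref{eq:noprim},
every non zero derivative $\pd g$ is free. We claim that
\begin{equation}\label{eq:hop}
\text{if $g$ is free and $b\preceq1$, then }\ \pd b\prec\pd g/g .
\end{equation}
Otherwise $|b|\le n$ and $|\pd g/g|\le n|\pd b|$ for some $n$. These inequalities hold
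on an interval $I$ as above, on which we may assume that $b$ is monotone, $g\neq0$, and
both are $C^1$. Then $\log|g|$ varies by at most $2n^2$ on $I$. As $I$ meets $K$, the
element $g$ is not free. This proves \eqref{eq:hop}. In particular $\pd g\ne0$ when $g$
is free.

We can thus define free elements by
\[
G_1:=\varrho=1/\pd y,\qquad G_{n+1}:=G_n/\pd G_n=1/\pd\log|G_n| .
\]
Let $n\ge2$ and $b=G_{n+1}/G_n$. If $b\preceq1$, then \eqref{eq:hop} with $g=G_{n-1}$
gives $G_n\pd b\prec1$. Then $\pd G_{n+1}=1+G_n\pd b\asymp1$, contrary to
\eqref{eq:noprim}. Hence $G_2\prec G_3\prec\cdots$. Suppose next that
$\prod_{n=i}^NG_n^{e_n}=cb$ with integers $e_n$, $e_i\ne0$, $c\in K$ and $b\asymp1$.
Taking logarithmic derivatives, we get
\[
\pd b\asymp\sum_{n=i}^Ne_n/G_{n+1}\asymp1/G_{i+1}=\pd G_i/G_i,
\]
which contradicts \eqref{eq:hop}. Consider the value group of $K'$, namely its
multiplicative group modulo $\asymp$. We have shown that the classes of the $G_n$ are
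rationally independent over the value group of $K$.

We now use two results of \cite{DMM}. For a model $K_0$ of the theory of
$\dR_{\mathrm{an}}$ (the structure without $\exp$), let $K_0\langle y\rangle$ be the
model generated by $K_0$ and $y$. By \cite[Section 3]{DMM}, its value group has rational
rank at most one over that of $K_0$. By \cite[Section 4]{DMM}, definable functions are
piecewise compositions of $\exp$, $\log$ and functions definable in $\dR_{\mathrm{an}}$.
Hence $\varrho\in K_N$ for a tower $K_i=K\langle y_1,\dots,y_i\rangle$, where $y_1=y$ and
$y_{i+1}$ is the exponential or the logarithm of an element of $K_i$.

Each $K_i$ is stable under $\pd_y$. Indeed $\pd_yy_1,\dots,\pd_yy_i\in K_i$ by induction.
Moreover every element of $K_i$ has the form $\phi(\bar y)$, where $\bar y$ is a maximal
subtuple of $(y_1,\dots,y_i)$ independent over $K$ and $\phi$ is definable over $K$, both
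in the sense of $\dR_{\mathrm{an}}$. By independence $\phi$ is $C^1$ near $\bar y$, and
the chain rule applies. So all the $G_n$ lie in $K_N$, whose value group has rational rank
at most $N$ over that of $K$. This is a contradiction.
\end{proof}

On a band of Lemma \ref{le:prim}, let $G_\pm(z)$ be the limits of $G(z,\cdot)$ at
$y_\pm(z)$, and let $W:=G_+-G_-$. Where $W(z)<\infty$, define $Y(z,s)$ for $0<s<1$ by
$G(z,Y(z,s))=G_-(z)+sW(z)$. The functions $W$ and $Y$ are definable, and the image of
Lebesgue measure by $Y(z,\cdot)$ satisfies
\begin{equation}\label{eq:quant}
(1-\ep)\varrho(z,y)\,dy\ \le\ W(z)\,Y(z,\cdot)_*ds\ \le\ \varrho(z,y)\,dy
\quad\text{on }(y_-(z),y_+(z)).
\end{equation}

\subsection{Regular variation and Euler's identity}

We first show that most of a tame measure is carried by almost radial curves.

\begin{lemma}[Radial threads]\label{le:threads}
Let $\nu_r$, for large $r$, be non zero finite measures on $\dS$ whose density is a
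definable function of $(r,\om)$, and let $0<\ep<1$. There exist $R$, finitely many
definable $C^1$ functions $m_i(r)\asymp\nu_r(\dS)$, and random $C^1$ curves
$\om_i:(R,\infty)\to\dS$ having a limit at infinity, such that for $r>R$
\[
r|\om_i'(r)|\le\ep,\qquad \sum_im_i(r)\,\Law(\om_i(r))\le\nu_r,\qquad
\sum_im_i(r)\ge(1-\ep)\,\nu_r(\dS).
\]
\end{lemma}

\begin{proof}
The case $d=1$ is trivial. Let $\varrho(r,z)\ge0$ be definable and integrable in
$z\in\dR^n$. We claim that there are finitely many definable $m_i(r)\ge0$ and $z_i(r,s)$,
$s\in(0,1)^n$, with
\[
(1-\ep)^n\varrho(r,z)\,dz\le\sum_im_i(r)\,z_i(r,\cdot)_*ds\le\varrho(r,z)\,dz .
\]
This is an approximate Knothe--Rosenblatt map, and is built by induction on $n$. Write
$z=(z',y)$ and apply Lemma \ref{le:prim}. Graphs are negligible. On a band, $W(r,\cdot)$ is
integrable. Replace it by $0$ where it is infinite or undefined, apply the induction
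hypothesis to it, and take $Y$ as last coordinate. The claim follows from \eqref{eq:quant}.

Using the stereographic chart, we obtain such $m_i$ and definable $\om_i(r,s)\in\dS$ for
the measures $\nu_r$. The ratios $m_i/\sum_lm_l$ converge as $r\to\infty$, and we discard
the indices for which the limit is $0$. For fixed $s$, each coordinate $\gamma$ of
$\om_i(\cdot,s)$ is bounded and definable. So $\gamma$ converges, and $r\gamma'(r)$ has a
limit, which must be $0$. Consequently the definable sets
\[
\{s:\ \om_i(\cdot,s)\text{ is $C^1$ and }r|\pd_r\om_i(r,s)|\le\ep\text{ on }(R,\infty)\}
\]
increase to the whole cube as $R\to\infty$. Choose $R$ such that their volumes exceed
$1-\ep$. Draw $s$ uniformly in the $i$-th set and multiply $m_i$ by its volume. This gives
the result, after a change of $\ep$.
\end{proof}

\begin{theorem}[Asymptotic homogeneity]\label{th:euler}
The measures $\sigma_r$ converge weakly to a probability measure $\sigma$. If $a<\infty$,
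then $m$ is regularly varying of index $-a-1$. Moreover, for each $\ep>0$ there is $R_\ep$
such that every $\phi\in H^1_{\mathrm{loc}}$ vanishing on $\{|x|\le R_\ep\}$ satisfies
\begin{equation}\label{eq:euler}
\Big|\int\!(x\cdot\na\phi-a\phi)\,d\mu\Big|\le
\ep\int_0^\infty\!\big(\|\phi\|_r+r\|\na\phi\|_r\big)\,m(r)\,dr,
\end{equation}
provided the right hand side is finite.
\end{theorem}

\begin{proof}
Apply Lemma \ref{le:threads} to $\nu_r=m(r)\sigma_r$, and put $\bar m=\sum_im_i$. The
measure $\sum_i(m_i/\bar m)\Law(\om_i(r))$ converges weakly and is within $2\ep$ of
$\sigma_r$ in total variation. As $\ep$ is arbitrary, $\sigma_r$ converges.

The definable function $rm_i'/m_i$ has a limit in $[-\infty,\infty]$. Since $m_i\asymp m$,
it is also the limit of $\log m(r)/\log r$, and therefore it equals $-a-1$. If $a<\infty$,
then $\bar m$ is regularly varying with this index. So is $m$, because
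$(1-\ep)m\le\bar m\le m$ and $\ep$ is arbitrary.

By cutoff and mollification it is enough to prove \eqref{eq:euler} for smooth $\phi$ with
compact support in $\{|x|>R\}$. We may assume that $|1+rm_i'/m_i+a|\le\ep$ for $r>R$. Along
the curve $x=r\om_i(r)$,
\[
0=\int\!\frac{d}{dr}\big(r\,m_i\,\phi\big)dr
=\int\!\Big(\Big(1+\frac{rm_i'}{m_i}\Big)\phi+x\cdot\na\phi+r^2\om_i'\cdot\na\phi\Big)m_i\,dr .
\]
Take expectations and sum over $i$. The part of $\mu$ carried by the threads thus
contributes at most $\ep\int(|\phi|+|x||\na\phi|)\,d\mu$ to the left hand side of
\eqref{eq:euler}. On each sphere the remaining part has relative mass at most $\ep$. By the
Cauchy--Schwarz inequality it contributes at most
$\sqrt\ep\int(a\|\phi\|_r+r\|\na\phi\|_r)\,m\,dr$.
\end{proof}

\subsection{A Hardy inequality}

The threads miss a small part of the mass, which could still hide traps. The next
proposition excludes this. Subscripts denote fibers over the parameter $r$.

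\begin{proposition}[Uniform Poincar\'e pieces]\label{pr:pieces}
Let $D\subset\dR\times\dR^n$ be definable with open fibers. Let $\varrho:D\to(0,\infty)$ be
definable and integrable on each fiber. Let $F:D\to\dR^N$ be definable, bounded, and $C^1$ on
each fiber. There are a constant $C$ and a finite definable partition of $D$ such that, for
every piece $E$ and every $r$,
\[
\inf_{c\in\dR}\int_{E_r}(u-c)^2\varrho\,dz\le C\int_{D_r}g^2\varrho\,dz
\]
whenever $u\in C^1(D_r)$ and the Borel function $g\ge0$ satisfy $|du(v)|\le g\,|dF(v)|$ for
all $v\in\dR^n$.
\end{proposition}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. We may treat separately the
pieces of a finite definable partition, and ignore those whose fibers are negligible. In
particular we may always pass to the interiors of the fibers.

\emph{Step 1: Euclidean coordinates.} Append $z/\langle z\rangle$ to $F$, so that $F$ is an
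immersion on the fibers. After a partition, a fixed $n\times n$ minor of $dF$, corresponding
to a set $I$ of coordinates, is the largest in modulus. The local diffeomorphisms
$F_I(r,\cdot)$ have finite preimages of bounded cardinality. Partitioning according to the
lexicographic rank in the preimage, we make them injective, and we use them as coordinates.
The Jacobian is absorbed in $\varrho$. By Cramer's rule $|dF(v)|\le C|dF_I(v)|$. We may
therefore assume that the $D_r$ lie in a fixed cube and that $g=|\na u|$.

\emph{Step 2: a good window.} Write $z=(z',y)$ and apply Lemma \ref{le:prim} with $\ep=1/2$.
After a refinement, $D$ is a band whose base $A$ has open fibers, $\varrho$ is monotone in
$y$, and $G_\pm$ are finite and $C^1$. Then $Y$ is $C^1$ in $(z',s)$. The functions
$s\mapsto v\cdot\na_{z'}Y(r,z',s)$ form a definable family indexed by $(r,z',v)$. So there is
$Q$ such that each of them is monotone between at most $Q$ break points. Fix an integer
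$P>nQ+2$.

For given $(r,z')$, consider the vectors $\na_{z'}Y(r,z',i/P)$, $0<i<P$. Among them choose a
basis of their span with maximal volume, and complete it to a basis of $\dR^{n-1}$. In this
basis all these vectors have coordinates in $[-1,1]$, and their coordinates along the added
vectors vanish. By the choice of $P$, there is an interval $J=[l/P,(l+1)/P]$, $0<l<P-1$, on
which all the coordinates of $s\mapsto\na_{z'}Y(r,z',s)$ are monotone. The two properties
then persist on $J$, whence
\begin{equation}\label{eq:window}
|v\cdot\na_{z'}Y(r,z',s)|\le\sum_{0<i<P}|v\cdot\na_{z'}Y(r,z',i/P)|
\qquad(s\in J,\ v\in\dR^{n-1}).
\end{equation}
This is a definable condition. After a partition of $A$, it holds with the same $J$ on all
of $A$.

\emph{Step 3: averaging on the window.} Define on $A_r$
\[
\bar u(z'):=P\int_Ju(z',Y)\,ds,\qquad \bar g(z')^2:=P\int_J|\na u|^2(z',Y)\,ds,
\]
and let $\bar F:=(z',(Y(\cdot,i/P))_{0<i<P})$, which is bounded and definable. By
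\eqref{eq:window} and \eqref{eq:quant},
\begin{equation}\label{eq:base}
|d\bar u(v)|\le C\bar g\,|d\bar F(v)|,\qquad W\bar g^2\le P\int|\na u|^2\varrho\,dy .
\end{equation}
Fix $z'$. Since $\varrho$ is monotone on an interval of bounded length, one of the two
integrals $\int_{y<b}\varrho$ and $\int_{y>b}\varrho$ is at most $C\varrho(b)$, and the other
is at most $2W$. Therefore
\[
\iint(u(y)-u(y'))^2\varrho(y)\varrho(y')\,dy\,dy'
\le C\!\int\pd_yu(b)^2\Big(\int_{y<b}\!\varrho\Big)\Big(\int_{y>b}\!\varrho\Big)db
\le CW\!\int|\na u|^2\varrho\,dy .
\]
Now $\bar u$ is the mean of $u$ for a probability measure bounded by $P\varrho\,dy/W$. By
Jensen's inequality, $\int(u-\bar u)^2\varrho\,dy\le C\int|\na u|^2\varrho\,dy$. Finally,
apply the induction hypothesis to $(A,W,\bar F)$. By \eqref{eq:base}, the parts of $D$ lying
above the resulting pieces of $A$ have the required property.
\end{proof}

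\begin{proposition}[Hardy inequality]\label{pr:hardy}
There is $C$ such that, for all $u\in H^1_{\mathrm{loc}}$,
\begin{equation}\label{eq:hardy}
\int\frac{|u-[u]|^2}{\jx^2}\,d\mu\le C\,\cE(u).
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be real, smooth and bounded, with bounded gradient. Apply Proposition
\ref{pr:pieces} to the measures $m(r)\sigma_r$ in the stereographic chart, with $F$ the
inverse of this chart. We obtain finitely many definable families $(\nu_r)$, with sum
$m(r)\sigma_r$, each of which satisfies
\begin{equation}\label{eq:sphere}
\inf_c\int(u(r\om)-c)^2\,\nu_r(d\om)\le Cr^2\,m(r)\,\|\na u\|_r^2 .
\end{equation}
(If $d=1$, use the two points of $\dS$.) Each family is eventually zero or eventually non
zero. In the second case, take one thread $(m_1,\om_1)$ given by Lemma \ref{le:threads}, and
let $\hat u(r):=\dE\,u(r\om_1(r))$. We have $m_1\Law(\om_1(r))\le\nu_r$ and
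$m_1\asymp\nu_r(\dS)$. Together with \eqref{eq:sphere}, this gives for large $r$
\[
m_1\,\hat u'^{\,2}\le2m\,\|\na u\|_r^2,\qquad
\int u(r\om)^2\,\nu_r(d\om)\le Cm_1\hat u^2+Cr^2m\,\|\na u\|_r^2 .
\]
The function $m_1$ is definable and integrable, so it is eventually non increasing. Suppose
that $u$ vanishes on a large fixed ball. The classical Hardy inequality on each interval
$(0,b)$, integrated against $-dm_1(b)$, gives
$\int r^{-2}\hat u^2m_1\,dr\le4\int\hat u'^{\,2}m_1\,dr$. Summing over the families, we get
$\int u^2|x|^{-2}d\mu\le C\cE(u)$.

For general $u$, apply this to the product of $u-[u]$ with a cutoff function, and use the
usual Poincar\'e inequality on a ball, where $p\asymp1$. The inequality extends to $H^1(\mu)$
by density, and to $H^1_{\mathrm{loc}}$ by truncation.
\end{proof}

\section{Resolvent and characteristic functions}\label{se:res}

\begin{definition}[Order and profile]\label{df:obs}
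A locally bounded Borel function $f:\dR^d\to\dR$ has \emph{order} $k\ge0$ and \emph{profile}
$h$ if
\[
\lim_{r\to\infty}\int_\dS\big(r^{-k}f(r\om)-h(\om)\big)^2\,\sigma_r(d\om)=0,
\]
where $h:\dS\to\dR$ is Borel, bounded, continuous $\sigma$-almost everywhere, and
$\int h^2d\sigma>0$.
\end{definition}

If $A$ is bounded and not negligible, then $\mathbf 1_A-\mu(A)$ has order $0$ and profile
$-\mu(A)$. A polynomial of degree $k$ has order $k$ as soon as its leading form does not
vanish identically on the support of $\sigma$.

From now on $f$ has order $k<a$, so that it is integrable, and $\mu(f)=0$. We set
\[
q:=k+2,\qquad \al:=\frac{a+2}{q}>1,\qquad M(R):=\int_{|x|\le R}|x|^{2k+2}\,d\mu .
\]
Since $\|f\|_r\le Cr^k$ for $r\geq1$, we have for $1\le R\le R'\le\infty$
\begin{equation}\label{eq:fM}
\int_{|x|\le R}\!f^2\jx^2d\mu\le CM(R),\qquad
\int_{R<|x|\le R'}\!f^2\jx^2d\mu\le C\big(M(R')-M(R)\big).
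\end{equation}

Suppose that $M(\infty)=\infty$. Then $\al\le2$. By Theorem \ref{th:euler} and Karamata's
theorem, $M$ is regularly varying of index $q(2-\al)$, and as $R\to\infty$
\begin{equation}\label{eq:kar}
\frac{R^{2q-1}m(R)}{M(R)}\to q(2-\al),\qquad
R^{-q}\!\int_{|x|>R}\!\big(|f|+|x|^k\big)\,d\mu\le C\,\frac{m(R)}{R}.
\end{equation}
We choose $R_t$, regularly varying of index $1/(a+2)$, such that
\begin{equation}\label{eq:Rt}
t\,M(R_t)\sim R_t^{2q},\qquad\text{and consequently}\qquad t\,m(R_t)/R_t\to q(2-\al).
\end{equation}

For real $\theta$, the operators $T^\theta_s\phi(x):=\dE_x[e^{i\theta S_s}\phi(X_s)]$ form a
strongly continuous contraction semigroup on $\dL^2(\mu)$. For $\la>0$ let
\[
u:=\la\int_0^\infty\!e^{-\la s}\,T_s^\theta1\,ds,\qquad c:=[u],\qquad w:=u-c .
\]
Then $|u|\le1$, $u\in H^1(\mu)$, and for all $\phi\in H^1(\mu)$ with $f\phi\in\dL^1(\mu)$,
\begin{equation}\label{eq:weak}
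\cE(u,\phi)+\la\,\mu((u-1)\phi)=i\theta\,\mu(fu\phi).
\end{equation}
The choices $\phi=\bar u$ and $\phi=1$ give
\begin{equation}\label{eq:energy}
\cE(u)=\la\big(\re\mu(u)-\mu(|u|^2)\big)\le\la,\qquad \la(\mu(u)-1)=i\theta\,\mu(fw).
\end{equation}
For bounded $f$, \eqref{eq:weak} is the Feynman--Kac formula. The general case follows by
truncating $f$: the corresponding functions $u$ converge boundedly, and also weakly in
$H^1(\mu)$ because their energy is at most $\la$.

\begin{lemma}[From the resolvent to the limit law]\label{le:res}
Let $\la\to0$ along a sequence, with $\theta$ depending on $\la$. Then $w\to0$ in
$\dL^2(\mu)$. For $\psi\in\mathbb C$, we have $c(1+\psi)\to1$ if and only if
\begin{equation}\label{eq:expo}
T^\theta_{\tau/\la}1\to e^{-\tau\psi}\quad\text{in $\dL^2(\mu)$, for all }\tau\ge0 .
\end{equation}
Suppose that this holds with $\la=1/t$, $\theta=\xi/s_t$ and $\psi=\psi(\xi)$ for every real
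$\xi$, and that $\psi(\cdot)$ is continuous. Then $(S_{\tau t}/s_t)_{\tau\ge0}$ converges to
the L\'evy process $Z$ with $\dE\,e^{i\xi Z_\tau}=e^{-\tau\psi(\xi)}$.
\end{lemma}

\begin{proof}
The first claim follows from $|w|\le2$, \eqref{eq:hardy} and \eqref{eq:energy}. The generator
of $\tau\mapsto T^\theta_{\tau/\la}$ maps $u$ to $u-1$. If $c(1+\psi)\to1$, then
$u-1+\psi u\to0$ in $\dL^2(\mu)$. By Duhamel's formula
$T^\theta_{\tau/\la}u-e^{-\tau\psi}u\to0$. This gives \eqref{eq:expo}, because $u$ tends to a
non zero constant. The converse follows by integrating \eqref{eq:expo} against
$e^{-\tau}d\tau$. Finally, the joint characteristic function of consecutive increments has
the form $\mu(T^{\theta_1}_{\tau_1t}\cdots T^{\theta_n}_{\tau_nt}1)$. As the operators are
contractions, it tends to $\prod_je^{-\tau_j\psi(\xi_j)}$.
\end{proof}

\section{Gaussian fluctuations}\label{se:gauss}

\subsection{The usual rate}

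Recall the theorem of Kipnis and Varadhan \cite{KV}. If $0\ne f\in\dL^2(\mu)$ is centered and
$V_\infty:=\sup\{\mu(f\phi)^2:\phi\in H^1(\mu),\ \cE(\phi)\le1\}$ is finite, then
\eqref{eq:FCLT} holds with $s_t^2=2V_\infty t$.

\begin{theorem}[FCLT at the usual rate]\label{th:usual}
If $\int|x|^{2k+2}d\mu<\infty$, then \eqref{eq:FCLT} holds with $s_t^2=2V_\infty t$, and
$0<V_\infty<\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:hardy} and \eqref{eq:fM}, we have
$\mu(f\phi)^2=\mu(f(\phi-[\phi]))^2\le CM(\infty)\cE(\phi)$.
\end{proof}

\subsection{The anomalous rate}

Let $H_0$ be the Hilbert space of real $\phi\in H^1_{\mathrm{loc}}$ with $[\phi]=0$ and
finite norm $\cE(\phi)^{1/2}$. By \eqref{eq:hardy}, for $R\geq 1$ there is a unique
$g_R\in H_0$ such that
\[
\cE(g_R,\phi)=\int_{|x|\le R}f\phi\,d\mu\quad\text{for all }\phi\in H_0 .
\]
This is a truncated Poisson equation. We put $V(R):=\cE(g_R)$.

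\begin{theorem}[FCLT at an anomalous rate]\label{th:anomalous}
Assume that $a=2k+2$ and $\int|x|^{2k+2}d\mu=\infty$. Then $V$ is slowly varying,
$V\asymp M$ at infinity, and \eqref{eq:FCLT} holds with $s_t^2=2t\,V(R_t)$.
\end{theorem}

\begin{proof}
\emph{Step 1: size of $V$.} By \eqref{eq:hardy} and \eqref{eq:fM}, we have $V\le CM$ and
$\cE(g_R-g_{R'})\le C|M(R)-M(R')|$. Choose a smooth $h_0$ on $\dS$ with
$\int hh_0\,d\sigma>0$. Let $\phi(r\om)=r^qh_0(\om)\chi(r/R)$, where $\chi$ is smooth, equals
$1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then
\[
\cE(\phi)\le CM(2R),\qquad
\int_{|x|\le R}f(\phi-[\phi])\,d\mu\sim M(R)\int hh_0\,d\sigma .
\]
Since $M$ is slowly varying, it follows that $V\asymp M$, and then that $V$ is slowly varying.

\emph{Step 2: localization of $g_R$.} Write $M=M(R)$ and fix an integer $N$. By
\eqref{eq:hardy}, on one of the shells $\{2^lR<|x|\le2^{l+1}R\}$, $0\le l<N$, the integral of
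$|\na g_R|^2+g_R^2|x|^{-2}$ is at most $CM/N$. Let $\eta$ be a radial cutoff which passes from
$1$ to $0$ across this shell, with $|\na\eta|\le C/|x|$, and let $g:=\eta g_R$. The function
$g_R-g\in H_0$ vanishes on $\{|x|\le R\}$, so that $\cE(g_R,g_R-g)=0$. Hence
\begin{equation}\label{eq:loc}
\cE(g_R-g)=-\cE(g,g_R-g)\le CM/N,\qquad \mu(fg)=V(R)+o(M).
\end{equation}
The first bound holds because the integrand is supported in the shell. The second follows
from \eqref{eq:hardy}, \eqref{eq:fM} and $M(2^NR)\sim M$.

\emph{Step 3: conclusion.} Take $R=R_t$, $\la=1/t$ and $\theta=\xi/s_t$. Then
$\theta^2V(R)=\la\xi^2/2$ and $|\theta|\le CR^{-q}$. By \eqref{eq:kar} and \eqref{eq:Rt} with
$\al=2$, the region $\{|x|>R\}$ contributes $o(\la)$ to $\theta\mu(fw)$. From
\eqref{eq:energy}, the definition of $g_R$ and \eqref{eq:loc} we get
\[
\la(\mu(u)-1)=i\theta\,\cE(g_R,u)+o(\la)=i\theta\,\cE(g,u)+O(\la N^{-1/2})+o(\la).
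\]
On the other hand, \eqref{eq:weak} with $\phi=g$ reads
\[
i\theta\,\cE(g,u)=-\theta^2c\,\mu(fg)-\theta^2\mu(fwg)-i\theta\la\,\mu((u-1)g).
\]
The first term is $-c\la\xi^2/2+o(\la)$. The third is $o(\la)$, because $\mu(|g|)\le CM$ by
\eqref{eq:hardy}, and $\theta M\to0$. By \eqref{eq:hardy} again, the second term is $o(\la)$
provided that
\[
\int_{|x|\le2^NR}f^2\jx^2|w|^2\,d\mu=o(M).
\]
To check this, fix $\delta\in(0,1)$. The region $\{\delta R<|x|\le2^NR\}$ contributes $o(M)$
by \eqref{eq:fM}. On $\{|x|\le\delta R\}$, use $f^2\le C\jx^{2k}+2(f-|x|^kh)^2$. The second
summand contributes $o(M)$ by Definition \ref{df:obs}, since $M\to\infty$. The first
contributes at most $C(\delta R)^{2q}\la\le C\delta^{2q}M$, by \eqref{eq:hardy} and
\eqref{eq:Rt}. Letting $\delta\to0$ proves the claim.

We have obtained $c-1=-c\,\xi^2/2+O(N^{-1/2})+o(1)$. As $N$ is arbitrary, Lemma \ref{le:res}
applies with $\psi(\xi)=\xi^2/2$.
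\end{proof}

\subsection{Normalization by the variance}

In the anomalous regime, $s_t^2$ and the variance of $S_t$ are governed by two different
distances, namely $R_t=t^{1/(2q)+o(1)}$ and $\sqrt t$.

\begin{proposition}[Variance]\label{pr:var}
Under the assumptions of Theorem \ref{th:anomalous}, $\Var_\mu(S_t)\sim2t\,V(\sqrt t)$.
\end{proposition}

\begin{proof}
Here $f\in\dL^2(\mu)$. By reversibility $t\mapsto\Var_\mu(S_t)$ is non decreasing. Its Laplace
transform is $2\la^{-2}I(\la)$, where
\[
I(\la):=\sup_{\phi\in H^1(\mu)}\big\{2\mu(f\phi)-\cE(\phi)-\la\mu(\phi^2)\big\}.
\]
By Karamata's Tauberian theorem, it suffices to show that $I(\la)\sim V(\la^{-1/2})$. Take
$R=\la^{-1/2}$. Since $[\phi]^2\le C\mu(\phi^2)$,
\[
2\mu(f\phi)=2\cE(g_R,\phi)+2\!\int_{|x|>R}\!f(\phi-[\phi])\,d\mu
\le V(R)+\cE(\phi)+\la\mu(\phi^2)+CR^2\!\int_{|x|>R}\!f^2d\mu .
\]
The last term is $O(R^{2q-1}m(R))=o(M(R))$, which gives the upper bound. For the lower bound,
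take $R=\delta\la^{-1/2}$ and $\phi=g$ as in \eqref{eq:loc}. By \eqref{eq:hardy},
$\la\mu(g^2)\le C4^N\delta^2M(R)$. Hence
$I(\la)\ge V(R)(1-CN^{-1/2}-C4^N\delta^2-o(1))$. Let $\la\to0$, then $\delta\to0$, then
$N\to\infty$.
\end{proof}

\section{Non Gaussian fluctuations}\label{se:stable}

\subsection{Failure of the central limit theorem}

\begin{theorem}[Below the threshold]\label{th:fail}
Assume that $a<2k+2$. Every sequence of times tending to infinity has a subsequence along
which $(S_{\tau t}/R_t^q)_{\tau\ge0}$ converges to a L\'evy process, whose exponent satisfies
\begin{equation}\label{eq:two}
|\xi|^\al/C\le\re\psi(\xi)\le|\psi(\xi)|\le C|\xi|^\al\qquad(\xi\in\dR).
\end{equation}
In particular \eqref{eq:CLT} fails, whatever the normalization and the centering.
\end{theorem}

\begin{proof}
Fix $\xi\ne0$ and put $\theta=\xi R_t^{-q}$, $\rho=|\theta|^{-1/q}$ and $\la_0=|\xi|^\al/t$.
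All the estimates below hold for large $t$, with constants independent of $\xi$. By regular
variation and \eqref{eq:Rt},
\[
\theta^2M(2\rho)\asymp\theta^2M(\rho)\asymp m(\rho)/\rho\asymp\la_0 .
\]
Take $\la=\Lambda\la_0$. Split $\mu(fw)$ at the radius $\rho$, and use \eqref{eq:hardy},
\eqref{eq:fM} and \eqref{eq:kar}. Then \eqref{eq:energy} gives
\[
\la|\mu(u)-1|\le C(\la_0\la)^{1/2}+C\la_0 .
\]
We fix $\Lambda$, independent of $\xi$, so large that $|\mu(u)-1|\le1/2$.

Next let $\phi(r\om)=\chi(r/\rho)h_0(\om)$, where $\chi\ge0$ is a non zero smooth function
supported in $(1,2)$, and $h_0$ is smooth with $\int hh_0\,d\sigma>0$. Then
\[
|\theta\mu(f\phi)|\asymp\la_0,\qquad\cE(\phi)\le C\la_0,\qquad
|\theta\mu(fw\phi)|\le C(\la_0\cE(u))^{1/2},\qquad\mu(|\phi|)\to0 .
\]
Thus \eqref{eq:weak} yields $|c|\la_0\le C(\la_0\cE(u))^{1/2}+o(\la_0)$, and so
$\cE(u)\ge\la/C$.

Let $c_*$ be a limit point of $c$ and $\psi_*:=1/c_*-1$. Since $|c_*-1|\le1/2$, we have
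$|\psi_*|\le1$. By \eqref{eq:energy}, $\re\psi_*=(\re c_*-|c_*|^2)/|c_*|^2\ge1/C$. By Lemma
\ref{le:res}, every sequence of times therefore has a subsequence along which
$T^\theta_{\tau t}1\to e^{-\tau\psi}$ for all $\tau$, where $\psi=\Lambda|\xi|^\al\psi_*$
satisfies \eqref{eq:two}.

It remains to choose the subsequence independently of $\xi$. Let $\mathbf e$ be an independent
exponential time of mean $1$. The characteristic function of $S_{\mathbf et}/R_t^q$ is
$\mu(u)$, now computed with $\la=1/t$. By the above, its limit points are of the form
$1/(1+\psi)$, so that $\limsup_t|1-\mu(u)|\le C|\xi|^\al$. The usual truncation inequality and
Fatou's lemma show that these variables are tight as $t\to\infty$. Along a subsequence on which
they converge in law, $\mu(u)$ converges for all $\xi$ to a continuous function, which never
vanishes. Lemma \ref{le:res} gives the first assertion. By \eqref{eq:two} the limit is neither
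degenerate nor Gaussian, and the last assertion follows from the convergence of types theorem.
\end{proof}

\subsection{Explicit stable limits}

So far Euler's identity \eqref{eq:euler} has not been used. It allows us to replace the radial
motion by a Bessel process, and thereby to find the exact constants. Complex powers are taken
with their principal value.

\begin{theorem}[Stable limit]\label{th:stable}
Assume that $\int|x|^{2k+2}d\mu=\infty$, so that $1<\al\le2$. Assume also that $h$ is
continuous at each point of the support of $\sigma$ and takes finitely many values there. Then
$(S_{\tau t}/R_t^q)_{\tau\ge0}$ converges to the $\al$-stable L\'evy process with exponent
\begin{equation}\label{eq:psi}
\psi(\xi)=-\frac{\Gamma(3-\al)}{(\al-1)\,\Gamma(\al)\,q^{2\al-2}}
\int_\dS\big(-i\xi h(\om)\big)^\al\,\sigma(d\om).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\xi$ and take $R=R_t$, $\la=1/t$ and $\theta=\xi R^{-q}$. As $M(R)\to\infty$, we have
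$\theta^2=o(\la)$.

\emph{Step 1: the test function.} Let $\gamma$ have the Gamma law of shape $\al$ and scale $1$.
Put $\zeta:=1/(q^2\gamma)$ and $\Psi(z):=\dE\,e^{iz\zeta}$. The density $\pi$ of $1/\gamma$ is
proportional to $y^{-\al-1}e^{-1/y}$ and solves $(y^2\pi)'=((1-\al)y+1)\pi$. Moreover $\pi$,
$y\pi$ and their derivatives are integrable. Taking Fourier transforms, we get for $z\neq0$
\[
q^2\big(z\Psi''+(1-\al)\Psi'\big)+i\Psi=0,\qquad
|\Psi-1|+|z\Psi|+|z\Psi'|\le C\min(1,|z|).
\]
Let $b_j$ be the values of $h$ on the support of $\sigma$. They are taken on disjoint compact
subsets $\Sigma_j$ of this support. Choose a smooth partition of unity $(\eta_j)$ on $\dS$ with
$\eta_j=1$ near $\Sigma_j$, and set
\[
\Phi_j(r):=\Psi(\theta b_jr^q),\qquad\Phi(r\om):=\sum_j\eta_j(\om)\Phi_j(r).
\]
With $\kappa(r):=r^{-1}\min(1,(r/R)^q)$, the properties of $\Psi$ become
\begin{equation}\label{eq:bessel}
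\Phi_j''-\frac{a+1}{r}\,\Phi_j'+i\theta b_jr^k\Phi_j=0,\qquad
\frac{|\Phi_j-1|}{r}+|\Phi_j'|+r|\Phi_j''|\le C\kappa .
\end{equation}
The function $\Phi$ is bounded and Lipschitz, and tends to $1$ pointwise as $t\to\infty$.

\emph{Step 2: $\Phi$ is an approximate solution.} We claim that
\begin{equation}\label{eq:resid}
\cE(w,\Phi)-i\theta\,\mu(fw\Phi)=o(\la).
\end{equation}
Let $n(r):=\|w\|_r/r+\|\na w\|_r$. By \eqref{eq:hardy}, $\int_1^\infty n^2m\,dr\le C\la$. By
\eqref{eq:Rt}, $\int_1^\infty\kappa^2m\,dr\le C\la$. Hence
$\int_1^\infty\kappa nm\,dr\le C\la$. A fixed ball contributes only
$O(|\theta|\la^{1/2})=o(\la)$ to this integral, and likewise to each term considered below. Any
term whose spherical average is $o(1)\kappa(r)n(r)$ as $r\to\infty$, uniformly in $t$, is thus
negligible.

The left hand side of \eqref{eq:resid} is the sum over $j$ of the $\mu$-integrals of
\[
(\Phi_j-1)\na\eta_j\cdot\na w,\qquad -i\theta(f-b_jr^k)\eta_j\Phi_jw,\qquad
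\eta_j\big(\Phi_j'\,\pd_rw-i\theta b_jr^k\Phi_jw\big).
\]
The first term is negligible, because $\na\eta_j$ vanishes on the support of $\sigma$, so that
$\|\na\eta_j\|_r=o(1/r)$.

For the second term, note that $\|(f-b_jr^k)\eta_j\|_r=o(r^k)$. On $\{r\le R\}$ we have
$|\theta|r^{k+1}\le C\kappa$, and the term is negligible. On $\{r>R\}$ its integral is
$o(\la)$, by $|w|\le2$, \eqref{eq:kar} and \eqref{eq:Rt}.

By \eqref{eq:bessel}, the third term is exactly $x\cdot\na\phi-a\phi$, where
\[
\phi:=\eta_j\,w\,\Phi_j'/r,\qquad\text{and}\qquad\|\phi\|_r+r\|\na\phi\|_r\le C\kappa n .
\]
Multiply $\phi$ by a fixed smooth function which vanishes on $\{|x|\le R_\ep\}$ and equals $1$
near infinity, and apply \eqref{eq:euler}. The integral of the third term is then at most
$C\ep\la+o(\la)$ in modulus. As $\ep$ is arbitrary, \eqref{eq:resid} follows.

\emph{Step 3: the exponent.} Use \eqref{eq:weak} with $\phi=\Phi$, together with
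\eqref{eq:resid} and $\mu(f)=0$. This gives $c-1=-c\,\psi_t+o(1)$, where
$\psi_t:=-it\theta\,\mu(f(\Phi-1))$. Now
$\int f\eta_j\,d\sigma_r=r^k(b_j\sigma(\Sigma_j)+o(1))$. Moreover
$t|\theta|\int r^{k+1}\kappa m\,dr$ is bounded, and a fixed ball contributes
$O(t\theta^2)=o(1)$. Therefore
\[
\psi_t=-\sum_j\sigma(\Sigma_j)\,it\theta b_j\int_0^\infty\!r^k\big(\Psi(\theta b_jr^q)-1\big)m(r)\,dr+o(1).
\]

Suppose that $\al=2$. For each $\delta>0$, the range $r>\delta R$ contributes $o(1)$, by
\eqref{eq:kar} and \eqref{eq:Rt}. Also $\Psi(z)-1\sim iz/q^2$ as $z\to0$, and
$t\theta^2M(\delta R)\to\xi^2$. Letting $\delta\to0$, we find that
$\psi_t\to\xi^2q^{-2}\int h^2d\sigma$, which is \eqref{eq:psi}.

Suppose that $\al<2$, and substitute $z=(r/R)^q$. By \eqref{eq:Rt}, regular variation and
Potter's bounds,
\[
\psi_t\to-(2-\al)\sum_j\sigma(\Sigma_j)\,i\xi b_j\int_0^\infty\!z^{-\al}\big(\Psi(\xi b_jz)-1\big)\,dz .
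\]
The last integral equals $\Gamma(1-\al)(-i\xi b_j)^{\al-1}\,\dE\,\zeta^{\al-1}$, and
$\dE\,\zeta^{\al-1}=q^{2-2\al}/\Gamma(\al)$. This is again \eqref{eq:psi}. We conclude with
Lemma \ref{le:res}.
\end{proof}

\section{Complements and examples}\label{se:ex}

\subsection{Polynomial potentials}

Let $p$ be proportional to $e^{-U}$, where $U$ is any polynomial for which $e^{-U}$ is
integrable. If $a<\infty$, then $\sigma$ is carried by the zeros of the leading form of $U$,
since $p$ decays faster than any power away from them. In the plane there are finitely many such
directions. So for planar polynomial potentials, Theorems \ref{th:usual} and \ref{th:stable}
give the limit law of every observable of order $k<a$.

For instance, identify $\dR^2$ with $\mathbb C$ and take $U(x)=(\operatorname{Im}x^n)^2$ with
$n\ge3$. The drift vanishes on $2n$ rays, so that no radial Lyapunov function proves even
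positive recurrence. Laplace's method gives $m(r)\sim cr^{1-n}$. Thus $a=n-2$, and $\sigma$ is
uniform on the $2n$ directions. We obtain the following limits and normalizations.
\begin{center}
\begin{tabular}{l|c|c|c}
observable & stable & Gaussian, $\sqrt{t\log t}$ & Gaussian, $\sqrt t$\\\hline
occupation of a disc & $n=3$, index $3/2$ & $n=4$ & $n\ge5$\\
first coordinate & $n=4,5$, index $n/3$ & $n=6$ & $n\ge7$
\end{tabular}
\end{center}

\subsection{Kinetic models}

View $X_t$ as the velocity of a particle with position $\int_0^tX_s\,ds$. The joint law solves
the degenerate equation
\[
\pd_tF+v\cdot\na_yF=\operatorname{div}_v\big(p\,\na_v(F/p)\big).
\]
Let $p$ be any tame equilibrium with $a>1$ and mean $\bar v$. The observable $e\cdot(v-\bar v)$
has order $1$ for every $e$ which is not orthogonal to the support of $\sigma$. In these
directions, the centered position has a Brownian scaling limit if and only if $a\ge4$. The
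scaling is the classical one if and only if $\int|v|^4p\,dv<\infty$. For $1<a<4$, the limit
points are L\'evy processes of index $(a+2)/3$ in the sense of \eqref{eq:two}. This is the
exponent found in \cite{LP,FT} for power laws.

\subsection{Cauchy laws with a logarithmic correction}

When Theorems \ref{th:anomalous} and \ref{th:stable} both apply, comparing them gives
$V\sim q^{-2}M\int h^2d\sigma$. Consider the example of \cite[Section 6]{CCG}, where $d=1$,
\[
p(x)=c\,(1+x^2)^{-3/2}\log^{-\beta}(e+x^2),\qquad f=L(x^2).
\]
Here $a=2$, $k=0$ and $h=-4$. For $\beta<1$ we have $M(R)\sim c'\log^{1-\beta}R$ and
$R_t=t^{1/4+o(1)}$. By Proposition \ref{pr:var}, $S_t/\sqrt{\Var_\mu(S_t)}$ converges to
$\mathcal N(0,2^{\beta-1})$. The standard Gaussian limit stated in the 2011 preprint
\cite{CCG} is therefore correct for $\beta=1$, but has to be modified by this factor for
$\beta<1$. Such a loss of variance was observed in other examples in \cite{ZWV,CNP}.

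\begin{remark}[Role of tameness]
Some assumption beyond the tail is needed. On the line, cut narrow and deep notches in a
Gaussian density, symmetrically around the integers. One can make
$\int_0^\infty\mu([x,\infty))^2\,p(x)^{-1}dx$ infinite. Then $V_\infty=\infty$ for the sign
function, although all the moments of $\mu$ are finite.
\end{remark}

\begin{remark}[An open problem]
We expect the limit point in Theorem \ref{th:fail} to be unique, and hence stable, for every
profile. The exponent should then depend on the angular motion at infinity, including the
passage through thin walls which $\sigma$ does not see. Identity \eqref{eq:euler} only controls
the radial motion.
\end{remark}

\section{Arbitrary initial laws}\label{se:out}

We end by removing the stationarity assumption, with the argument of \cite[Section 8]{CCG}.

\begin{theorem}[Out of equilibrium]
Theorems \ref{th:usual}, \ref{th:anomalous}, \ref{th:fail} and \ref{th:stable} hold for every
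initial law, in particular from every starting point, with the same normalizations and limits.
\end{theorem}

\begin{proof}
Given $\ep>0$, choose $t_0$ such that the law of $X_{t_0}$ is within $\ep$ of $\mu$ in total
variation. The law of $(X_{t_0+s})_{s\ge0}$ is then within $\ep$ of $\dP_\mu$. Since $f$ is
locally bounded, $S_{t_0}$ is almost surely finite. Under $\dP_\mu$, shortening the time
interval by $t_0$ changes the functional by at most $t_0\,\mu(|f|)$ in $\dL^1$. Both corrections
vanish after normalization, and $\ep$ is arbitrary.
\end{proof}

\end{document}
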